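\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{A short proof of Lahti's Federer-type characterization\\
of sets of finite perimeter
\footnote{{\it Keywords\,}: set of finite perimeter, strong boundary,
lower density, isoperimetric inequality, metric measure space}}
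\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Lahti says that in a complete doubling metric measure space with
a Poincar\'e inequality, a set $E$ has finite perimeter as soon as its strong
boundary has finite Hausdorff measure of codimension one. A point lies in the
strong boundary if neither $E$ nor its complement has lower density below a
fixed constant there. We give a short and elementary proof, based on the
classical fact that a set of small density can be cut away from a ball without
increasing its perimeter. The proof uses no potential theory, and it yields
Federer's original criterion as a consequence instead of relying on it.
\end{abstract}

\section{Introduction}

By a theorem of Federer \cite[Section 4.5.11]{Fed}, the sets of finite
perimeter in $\R^n$ are exactly the measurable sets $E$ whose measure-theoretic
boundary $\partial^*E$ has finite $\cH^{n-1}$-measure. The same is true, with
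the codimension one Hausdorff measure $\cH$, in a complete metric space
$(X,d,\mu)$ with a doubling measure and a Poincar\'e inequality
(the terminology is explained in Section \ref{sec:notation}). There the
necessity of the condition $\cH(\partial^*E)<\infty$ is due to Ambrosio
\cite{A1} and its sufficiency to Lahti \cite{L-Fedchar}.

The set $\partial^*E$ is defined by upper densities. Lower densities lead to
the \emph{strong boundary}
\[
\Sigma_{\beta}E:=\left\{x\in X:\,\liminf_{r\to 0}
\frac{\min\{\mu(B(x,r)\cap E),\,\mu(B(x,r)\setminus E)\}}{\mu(B(x,r))}
\ge\beta\right\},\quad 0<\beta\le \tfrac12,
\]
which is a subset of $\partial^*E$. Answering a question that Chleb\'ik
\cite{Chl} had asked in $\R^n$, Lahti \cite[Theorem 1.1]{L-new} proved that
for small $\beta$ it suffices to control this subset. We give a new proof of
his theorem, in the following quantitative form.

\begin{theorem}\label{thm:main}
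Suppose that $(X,d,\mu)$ is complete, that $\mu$ is doubling with constant
$C_d$, and that a $(1,1)$-Poincar\'e inequality holds with constants
$C_P,\lambda$. There is $\beta=\beta(C_d,C_P,\lambda)\in(0,1/2]$ such that
\[
P(E,\Om)\le C_d^2\,\cH(\Sigma_{\beta}E\cap\Om)
\]
for every open $\Om\subset X$ and every $\mu$-measurable $E\subset X$.
In particular, $\cH(\Sigma_{\beta}E\cap\Om)<\infty$ implies $P(E,\Om)<\infty$.
\end{theorem}

In $\R^n$, $n\ge 2$, the proof gives $\beta=2^{-13n-1}$, see
\eqref{eq:beta}. The value obtained in \cite{L-new} is less than $2^{-13n^2}$.

To our knowledge, the argument of \cite{L-new} has so far been the only proof.
It encloses part of $\Sigma_\beta E$ in the solution $V$ of an obstacle
problem, and shows that $X\setminus V$ is a doubling space in its Mazurkiewicz
metric. This takes a study of the components of sets of finite perimeter and
a weak Harnack inequality for $1$-subminimizers. The existence of strong
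boundary points in $X\setminus V$ then reduces the theorem to the main result
of \cite{L-Fedchar}, which in turn rests on fine potential theory.
Eriksson-Bique \cite{EB} later found a much shorter proof of the latter result,
by estimating the Hausdorff content of the limsup set of the balls in which
both $E$ and its complement occupy a fixed proportion; see also Korte and Lahti
\cite{KoLa}. Such balls are central here as well. However, a point of a limsup
set is only known to meet them along some sequence of scales, so that
\cite{EB} obtains bounds for upper densities. For Theorem \ref{thm:main} one
needs them at all small scales.

Our approach is to construct approximations of $E$ with bounded perimeter
directly. In Section \ref{sec:removing} we recall that a ball can be cut out of
a set at a controlled cost in perimeter, and at no cost if the set has small
density there. In Section \ref{sec:approximating} we consider the least
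perimeter $Q_r(A)$ in a set $A$ among the sets that resemble $E$ at scale $r$.
We show that $Q_r(A)$ does not decrease if we discard the part of $A$ where $E$
or its complement has small density at scale $r$, and slightly enlarge the
rest. No constant is lost in this step, so it can be repeated at every dyadic
scale. In Section \ref{sec:proof} we observe that what survives accumulates on
a compact subset of $\Sigma_\beta E$, and a finite covering of that set
completes the proof.

Apart from the $5$-covering theorem and Lebesgue's differentiation theorem, we
quote only two results: perimeter is a measure, and the Poincar\'e inequality
improves to a Sobolev--Poincar\'e inequality. We need no capacities, curve
families, minimizers or change of metric, and neither direction of Federer's
characterization.

\section{Notation and definitions}\label{sec:notation}

Here we fix the setting and state the results that will be quoted.

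Let $(X,d)$ be a complete metric space. Balls
$B=B(x,r):=\{y\in X:\,d(x,y)<r\}$ are open and come with a specified center and
radius, and $aB:=B(x,ar)$. Let $\mu$ be a Borel regular outer measure that is
\emph{doubling}:
\[
0<\mu(2B)\le C_d\,\mu(B)<\infty\quad\textrm{for all balls }B.
\]
Closed bounded subsets of $X$ are then compact. We write
\[
N(A,r):=\{x\in X:\,\dist(x,A)<r\},
\]
with the convention $\dist(x,\emptyset)=\infty$. The notation $U\Subset\Om$
means that $U$ has compact closure contained in $\Om$.

The codimension one Hausdorff measure is
\[
\cH(A):=\sup_{R>0}\ \inf\left\{\sum_{i}\frac{\mu(B(x_i,\rho_i))}{\rho_i}:\,
A\subset\bigcup_i B(x_i,\rho_i),\ \rho_i\le R\right\},
\]
the coverings being finite or countable. The measure-theoretic boundary
$\partial^*E$ is the set of points at which $E$ has neither density $0$ nor
density $1$.

A Borel function $g\ge 0$ is an upper gradient of $u$ if the integral of $g$
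along any nonconstant rectifiable curve, with end points $x$ and $y$, is at
least $|u(x)-u(y)|$. For example, a locally Lipschitz function $u$ has the
upper gradient
\[
\Lip u(x):=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)}.
\]
The \emph{$(1,1)$-Poincar\'e inequality} requires that
\[
\frac{1}{\mu(B)}\int_B|u-u_B|\,d\mu
\le \frac{C_P\, r}{\mu(\lambda B)}\int_{\lambda B}g\,d\mu
\]
whenever $B$ is a ball of radius $r$ and $g$ is an upper gradient of
$u\in L^1_{\loc}(X)$. Here $\lambda\ge 1$ and $u_B$ is the mean of $u$ over $B$.

For $W\subset X$ open and $u\in L^1_{\loc}(W)$, let
\[
\|Du\|(W):=\inf\left\{\liminf_{i\to\infty}\int_W\Lip u_i\,d\mu:\,
u_i\textrm{ locally Lipschitz in }W,\ u_i\to u\textrm{ in }L^1_{\loc}(W)\right\}.
\]
The perimeter of a $\mu$-measurable set $F$ in a set $A\subset X$ is
\[
P(F,A):=\inf\{\|D\chi_F\|(W):\,W\supset A\textrm{ open}\}.
\]
In \cite{L-new} the total variation is defined with Newton--Sobolev functions
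and their minimal weak upper gradients. That quantity is evidently no larger
than ours, so Theorem \ref{thm:main} covers it as well. We say that $F$ has
\emph{locally finite perimeter} if $P(F,A)<\infty$ for all bounded $A$.

Three properties follow at once from the definition. The quantity $\|Du\|(W)$
is lower semicontinuous under convergence in $L^1_{\loc}(W)$. A set and its
complement have the same perimeter. Finally, perimeter is \emph{local}: if
$F\cap W=G\cap W$ with $W$ open, then $P(F,A)=P(G,A)$ for all $A\subset W$.

The first result that we quote is that for every $\mu$-measurable $F$, the set
function $P(F,\cdot)$ is a Borel measure, possibly infinite; see
\cite[Theorem 3.4]{M} and \cite[Lemma 5.2]{AD}.

The second is the Sobolev--Poincar\'e inequality, see \cite{HaKo} or
\cite[Theorem 4.21]{BB}: there are $s>1$ and $C_S\ge 1$, depending only on
$C_d,C_P,\lambda$, such that for $B,u,g$ as above,
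\[
\left(\frac{1}{\mu(B)}\int_B|u-u_B|^{s/(s-1)}\,d\mu\right)^{(s-1)/s}
\le \frac{C_S\, r}{\mu(2\lambda B)}\int_{2\lambda B}g\,d\mu.
\]
Let $G\subset B$ be $\mu$-measurable with $\mu(G)\le\mu(B)/2$, so that
$|\chi_G-(\chi_G)_B|\ge 1/2$ on $G$. Applying the inequality to locally
Lipschitz approximations of $\chi_G$ and using Fatou's lemma, we obtain the
isoperimetric inequality
\begin{equation}\label{eq:isoperimetric}
\left(\frac{\mu(G)}{\mu(B)}\right)^{(s-1)/s}\le C_I\, r\,\frac{P(G,X)}{\mu(B)}
\end{equation}
with $C_I:=2C_S$. In $\R^n$, $n\ge 2$, the classical isoperimetric inequality
gives \eqref{eq:isoperimetric} with $s=n$ and $C_I=1/n$. With either choice,
\begin{equation}\label{eq:delta}
\delta:=(4sC_I)^{-s}\le 1/4.
\end{equation}

\textbf{Standing assumptions:} From now on $(X,d,\mu)$ is as in Theorem
\ref{thm:main}. The Poincar\'e inequality will be used only through
\eqref{eq:isoperimetric}.

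\section{Removing a ball from a set}\label{sec:removing}

The two lemmas of this section are not new, and we prove them for completeness.
Estimates like the first can be found in \cite{A1}. The second contains the
differential inequality argument behind De Giorgi's density estimates and
Almgren's truncation lemma; see \cite{Mag}, and \cite{A1,KKLS} for density
estimates in metric spaces. In \cite{L-new} a related role is played by the
weak Harnack inequality.

In both lemmas, $F$ is a set of locally finite perimeter, $x\in X$, and
\[
B_t:=B(x,t),\qquad m(t):=\mu(F\cap B_t).
\]

\begin{lemma}\label{lem:slicing}
For almost every $t>0$, the derivative $m'(t)$ exists and is finite, and
\begin{align}
P(F\cap B_t,X)&\le P(F,B_t)+m'(t),\label{eq:inside}\\
P(F\setminus B_t,A)&\le P(F,A\setminus B_t)+m'(t)
\quad\textrm{for all Borel sets }A.\label{eq:outside}
\end{align}
\end{lemma}

\begin{proof}
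For almost every $t$, the nondecreasing function $m$ is differentiable at $t$
and the sphere $T:=\{y:\,d(x,y)=t\}$ satisfies $\mu(T)=P(F,T)=0$. Fix such a
$t$ and a bounded open set $W\supset T$. For every Lipschitz function
$\eta\colon X\to[0,1]$ we have
\[
\|D(\eta\chi_F)\|(W)\le P(F,W)+\int_{F\cap W}\Lip\eta\,d\mu.
\]
Indeed, the functions $u_i$ in the definition of $P(F,W)$ can be truncated to
take values in $[0,1]$. Then $u_i\to\chi_F$ in $L^1(W)$ and
$\Lip(\eta u_i)\le \Lip u_i+u_i\Lip\eta$.

Apply this to $\eta_\eps:=\min\{1,(t-d(x,\cdot))_+/\eps\}$ and to
$1-\eta_\eps$. In both cases the integral is at most $(m(t)-m(t-\eps))/\eps$.
If $G$ is either $F\cap B_t$ or $F\setminus B_t$, then letting $\eps\to0$ gives
$P(G,W)\le P(F,W)+m'(t)$ by lower semicontinuity. Taking the infimum over $W$,
we get $P(G,T)\le m'(t)$. In each of the open sets $B_t$ and
$\{y:\,d(x,y)>t\}$, the set $G$ coincides with $F$ or with $\emptyset$, so both
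claims follow by locality.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $B=B(x,\rho)$.
\begin{enumerate}[(a)]
\item There is $t\in(\rho/2,\rho)$ such that
\[
P(F\setminus B_t,A)\le P(F,A\setminus B_t)+\frac{2\mu(B)}{\rho}
\quad\textrm{for all Borel sets }A.
\]
\item If $\mu(F\cap B)<\delta\mu(B)$, there is $t\in(\rho/2,\rho)$ such that
\[
P(F\setminus B_t,A)\le P(F,A)\quad\textrm{for all Borel sets }A\supset B.
\]
\end{enumerate}
In particular, in both cases $F\setminus B_t$ has locally finite perimeter.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:outside}, since
$\int_{\rho/2}^{\rho}m'(t)\,dt\le\mu(B)$.

Part (b) also follows from \eqref{eq:outside}, unless $m'(t)>P(F,B_t)$ for
almost every $t\in(\rho/2,\rho)$. Suppose that this is the case. Then
$f:=m/\mu(B)$ satisfies $0<f<\delta$ on $(\rho/2,\rho]$, and
\eqref{eq:isoperimetric} and \eqref{eq:inside} give
\[
f(t)^{(s-1)/s}\le C_I\rho\,\frac{P(F\cap B_t,X)}{\mu(B)}\le 2C_I\rho f'(t)
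\]
for almost every $t\in(\rho/2,\rho)$. In other words,
$(f^{1/s})'\ge(2sC_I\rho)^{-1}$ almost everywhere in this interval. As
$f^{1/s}$ is nondecreasing, integration yields $f(\rho)^{1/s}\ge(4sC_I)^{-1}$.
By \eqref{eq:delta}, this contradicts $f(\rho)<\delta$.
\end{proof}

\section{Approximating sets}\label{sec:approximating}

For the rest of the paper we fix a $\mu$-measurable set $E\subset X$, and for
a ball $B$ we write
\[
\theta(B):=\frac{\mu(B\cap E)}{\mu(B)}.
\]
In this section we introduce the sets that resemble $E$ at a given scale, and
prove two estimates for their least perimeter.

\begin{definition}\label{def:class}
For $r>0$, let $\cF_r$ be the class of Borel sets $F\subset X$ of locally
finite perimeter such that
\begin{itemize}
\item every point of $F$ lies in a ball $B$ of radius at most $r$ with
$\theta(B)\ge 1/2$, and
\item every point of $X\setminus F$ lies in a ball $B$ of radius at most $r$
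with $\theta(B)\le 1/2$.
\end{itemize}
For a bounded Borel set $A$, let
\[
Q_r(A):=\inf\{P(F,A):\,F\in\cF_r\}.
\]
\end{definition}

The conditions are unchanged if $E$ and $F$ are both replaced by their
complements. Note also that $\cF_{r/2}\subset\cF_r$, and so $Q_r\le Q_{r/2}$.

\begin{lemma}\label{lem:class}
The classes $\cF_r$ have the following properties.
\begin{enumerate}[(a)]
\item $\cF_r$ is nonempty. In particular, $Q_r(\emptyset)=0$.
\item If $F\in\cF_r$ and $x\in X$, then
$\mu(F\cap B(x,r))\le 2C_d^3\,\mu(E\cap B(x,4r))$.
\item If $F_j\in\cF_{1/j}$ for $j=1,2,\ldots$, then $\chi_{F_j}\to\chi_E$ in
$L^1_{\loc}(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a maximal $r/2$-separated set $\{x_j\}$. The balls $B(x_j,r/2)$ cover
$X$, and a bounded set meets only finitely many of the balls $B(x_j,r)$.
Starting from the set $X$, for each $j$ with $\theta(B(x_j,r))\le 1/2$ in turn
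remove a ball $B(x_j,t_j)$, $r/2<t_j<r$, given by Lemma \ref{lem:cut}(a). The
remaining set belongs to $\cF_r$.

(b) The set $F\cap B(x,r)$ is covered by balls $B\subset B(x,4r)$ of radius at
most $r$ with $\theta(B)\ge 1/2$. By the $5$-covering theorem there are
disjoint balls $B_j$ among these such that the balls $5B_j$ cover it. Hence
\[
\mu(F\cap B(x,r))\le C_d^3\sum_j\mu(B_j)\le 2C_d^3\sum_j\mu(E\cap B_j)
\le 2C_d^3\,\mu(E\cap B(x,4r)).
\]

(c) If $y\in F_j$, then $y$ lies in a ball $B$ of radius $\rho\le 1/j$ with
$\theta(B)\ge 1/2$. Since $B\subset B(y,2\rho)\subset 4B$, we get
$\theta(B(y,2\rho))\ge(2C_d^2)^{-1}$. Thus a point where $E$ has density $0$
belongs to only finitely many $F_j$. Symmetrically, a point where $E$ has
density $1$ belongs to all but finitely many $F_j$. The claim follows from
Lebesgue's differentiation theorem and dominated convergence.
\end{proof}

The first estimate says that any small ball can be discarded from $A$, at a
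cost comparable to its contribution to the Hausdorff measure.

\begin{lemma}\label{lem:pay}
Let $A$ be a bounded Borel set and let $B=B(x,\rho)$ with $\rho\le r/4$. Then
\[
Q_r(A)\le Q_r(A\setminus 2B)+C_d^2\,\frac{\mu(B)}{\rho}.
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $\theta(4B)\le 1/2$. Let $F\in\cF_r$. Lemma
\ref{lem:cut}(a), applied in $4B$, gives $t\in(2\rho,4\rho)$ with
\[
P(F\setminus B(x,t),A)\le P(F,A\setminus 2B)+\frac{\mu(4B)}{2\rho}.
\]
All the removed points lie in $4B$, and so $F\setminus B(x,t)\in\cF_r$. Now
take the infimum over $F$.
\end{proof}

The second estimate is the main step of the proof. Let
\begin{equation}\label{eq:balanced}
\gamma:=\frac{\delta}{2C_d^9}\qquad\textrm{and}\qquad
S_r:=\{x\in X:\,\gamma\le\theta(B(x,4r))\le 1-\gamma\}.
\end{equation}

\begin{proposition}\label{prop:free}
For every bounded Borel set $A$ and every $r>0$,
\[
Q_r(A)\le Q_r\big(N(A\cap S_r,r/8)\big).
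\]
\end{proposition}

\begin{proof}
Since $A\setminus S_r$ is totally bounded, there are finitely many balls
$B_j=B(x_j,r/16)$, $1\le j\le M$, with $x_j\in A\setminus S_r$, such that the
balls $\frac12B_j$ cover $A\setminus S_r$. Let
\[
A':=A\setminus\bigcup_{j=1}^M\tfrac12B_j\subset A\cap S_r
\qquad\textrm{and}\qquad W:=N(A\cap S_r,r/8).
\]
Number the balls so that $B_1,\ldots,B_L$ meet $A'$ and $B_{L+1},\ldots,B_M$ do
not, where $0\le L\le M$. Then $B_j\subset W$ for $j\le L$.

Call $B_j$ \emph{light} if $\theta(B(x_j,4r))<\gamma$, and \emph{heavy} if
$\theta(B(x_j,4r))>1-\gamma$. Each $B_j$ is one or the other. Suppose that
$B_j$ is light. For $z\in B_j$ we have
$B(z,r)\subset B(x_j,4r)\subset B(z,8r)$, and so
\begin{equation}\label{eq:minority}
\theta(B(z,r))\le C_d^3\gamma<1/2\quad\textrm{for all }z\in B_j.
\end{equation}
Moreover, since $B(x_j,4r)=2^6B_j$, Lemma \ref{lem:class}(b) gives
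\begin{equation}\label{eq:small}
\mu(F\cap B_j)<2C_d^9\gamma\,\mu(B_j)=\delta\mu(B_j)
\quad\textrm{for all }F\in\cF_r.
\end{equation}
For a heavy ball, the same holds with $1-\theta$ in \eqref{eq:minority} and
with $\mu(B_j\setminus F)$ in \eqref{eq:small}. In particular, a light ball
never meets a heavy one.

Take any $F_0\in\cF_r$. We define $F_1,\ldots,F_M\in\cF_r$ successively by
\[
F_j:=\begin{cases}
F_{j-1}\setminus B(x_j,t_j)&\textrm{if }B_j\textrm{ is light},\\
F_{j-1}\cup B(x_j,t_j)&\textrm{if }B_j\textrm{ is heavy},
\end{cases}
\]
where $t_j\in(r/32,r/16)$ is given by Lemma \ref{lem:cut}(b), applied in $B_j$
to $F_{j-1}$ or to $X\setminus F_{j-1}$, respectively. At each step the lemma
is applicable by \eqref{eq:small}, and the new set is again in $\cF_r$ by
\eqref{eq:minority}.

For $j\le L$ we have $B_j\subset W$, and so $P(F_j,W)\le P(F_{j-1},W)$. For
$j>L$, the sets $F_j$ and $F_{j-1}$ agree in the open set
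$\{y:\,d(x_j,y)>t_j\}\supset A'$, and so $P(F_j,A')=P(F_{j-1},A')$. Finally,
since light and heavy balls are disjoint, no step undoes an earlier one. Thus
$\chi_{F_M}$ is constant in each $\frac12B_j$, whence $P(F_M,\frac12B_j)=0$.
Altogether,
\[
Q_r(A)\le P(F_M,A)=P(F_M,A')=P(F_L,A')\le P(F_L,W)\le P(F_0,W).
\]
It remains to take the infimum over $F_0$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We now iterate the two estimates to prove Theorem \ref{thm:main}, with
\begin{equation}\label{eq:beta}
\beta:=\frac{\gamma}{C_d^2}=\frac{1}{2C_d^{11}(4sC_I)^s}.
\end{equation}
In $\R^n$, $n\ge 2$, the values $C_d=2^n$, $s=n$ and $C_I=1/n$ give
$\beta=2^{-13n-1}$.

\begin{lemma}\label{lem:strong}
Let $r>0$ and $r_k:=2^{-k}r$. If $\dist(x,S_{r_k})\le r_k$ for all
$k=0,1,\ldots$, then $x\in\Sigma_\beta E$.
\end{lemma}

\begin{proof}
Given $0<t<12r$, choose $k$ with $6r_k\le t<12r_k$, and then $y\in S_{r_k}$
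with $d(x,y)<2r_k$. We have $B(y,4r_k)\subset B(x,t)\subset B(y,16r_k)$.
By \eqref{eq:balanced}, each of the sets $B(x,t)\cap E$ and $B(x,t)\setminus E$
therefore has measure at least $\gamma\mu(B(y,4r_k))\ge\beta\mu(B(x,t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $h:=\cH(\Sigma_\beta E\cap\Om)<\infty$. Let $U\Subset\Om$ be
open, and let $r>0$ be so small that
$K_0:=\{x\in X:\,\dist(x,U)\le r\}\subset\Om$. We claim that
\begin{equation}\label{eq:goal}
Q_r(U)\le C_d^2(h+r).
\end{equation}

Put $r_k:=2^{-k}r$ and
\[
K_l:=\{x\in K_0:\,\dist(x,S_{r_k})\le r_k\textrm{ for all }0\le k<l\},
\quad l=1,2,\ldots.
\]
These sets are compact and decreasing, and by Lemma \ref{lem:strong} their
intersection is contained in $\Sigma_\beta E\cap\Om$. Hence the intersection is
covered by a finite, possibly empty, family of balls $\{B_i\}_{i\in I}$ with
radii $\rho_i\le r/4$ and
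\begin{equation}\label{eq:cover}
\sum_{i\in I}\frac{\mu(B_i)}{\rho_i}\le h+r.
\end{equation}
By compactness we can fix $l\ge 1$ so large that
$K_l\subset\bigcup_{i\in I}B_i$, and also $r_l/4<\rho_i$ for all $i\in I$. Then
$I$ is the disjoint union of the sets
\[
I_k:=\{i\in I:\,r_k/8<\rho_i\le r_k/4\},\quad 0\le k<l.
\]
Define bounded Borel sets by $A_0:=U$ and
\[
A_{k+1}:=N(A_k\cap S_{r_k},r_k/8)\setminus\bigcup_{i\in I_k}2B_i,
\quad 0\le k<l.
\]
Applying Proposition \ref{prop:free}, then Lemma \ref{lem:pay} once for each
$i\in I_k$, and then the inequality $Q_{r_k}\le Q_{r_{k+1}}$, we get
\begin{equation}\label{eq:step}
Q_{r_k}(A_k)\le Q_{r_{k+1}}(A_{k+1})+C_d^2\sum_{i\in I_k}\frac{\mu(B_i)}{\rho_i}.
\end{equation}

Next we show that $A_l$ is empty. Suppose that $y_l\in A_l$. Going backwards,
we find points $y_k\in A_k\cap S_{r_k}$ with $d(y_k,y_{k+1})<r_k/8$, for
$k=l-1,\ldots,0$. Then
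\[
d(y_k,y_l)<r_k/4\quad\textrm{for all }0\le k\le l.
\]
It follows that $y_l\in K_l$, and so $y_l\in B_i$ for some $k<l$ and
$i\in I_k$. But then $d(y_{k+1},y_l)<r_k/8<\rho_i$ gives $y_{k+1}\in 2B_i$,
which contradicts $y_{k+1}\in A_{k+1}$.

Thus $Q_{r_l}(A_l)=0$ by Lemma \ref{lem:class}(a). Summing \eqref{eq:step} over
$0\le k<l$ and using \eqref{eq:cover}, we obtain \eqref{eq:goal}.

By \eqref{eq:goal}, for all large $j$ there is $F_j\in\cF_{1/j}$ with
$P(F_j,U)\le C_d^2(h+2/j)$. Lemma \ref{lem:class}(c) and lower semicontinuity
give
\[
P(E,U)\le\liminf_{j\to\infty}P(F_j,U)\le C_d^2h.
\]
Since $P(E,\cdot)$ is a measure and $\Om$ is the union of an increasing
sequence of open sets $U\Subset\Om$, we conclude that $P(E,\Om)\le C_d^2h$.
\end{proof}

\end{document}
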